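\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{(T(t))_{t\ge0}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Large heterogeneous systems of ODEs]{Boundedness and Exact Decay Rates for Large Heterogeneous Systems of Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
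We study infinite chains of coupled differential equations whose agents are uniformly stable but need not be identical. Assuming that products of consecutive characteristic functions are bounded on the imaginary axis, we show that the associated semigroup is bounded on $\ell^2$, and we give necessary and sufficient conditions, independent of $p$, for it to be bounded on $\ell^p$ when $p\ne2$. Whenever the semigroup is bounded we determine its exact rate of convergence to equilibrium. This removes spatial invariance, the monotonicity assumptions and the logarithmic loss from theorems of Paunonen and Seifert. Examples show that our structural assumptions cannot be dropped. We also obtain size-independent rates for finite chains and rings, and we apply the results to platoons of non-identical vehicles.
\end{abstract}

\subjclass[2020]{93D20, 34D05, 47D06 (42A45, 47A10).}
\keywords{Coupled differential equations, heterogeneous systems, string stability, rates of convergence, $C_0$-semigroup.}

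\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the long-time behaviour of infinite chains of ordinary differential equations
\begin{equation}\label{eq:sys}
\dot x_k(t)=F_kx_k(t)+G_kH_{k-1}x_{k-1}(t),\quad t>0,\ k\in\ZZ,
\end{equation}
with initial data in $X_p=\ell^p(\ZZ,\CC^m)$, $1\le p\le\infty$. Agent $k$ has state $x_k\in\CC^m$ and passes the signal $H_kx_k\in\CC^{m_0}$, $m_0\le m$, to its successor. The matrices may vary with $k$ in an irregular way, as they do in a platoon made up of different vehicles. One-sided and finite chains are included, since we may set $G_k=0$ and $H_k=0$ for unwanted indices. We write \eqref{eq:sys} as $\dot x=Ax$ and let $T(t)=e^{tA}$.

The case of identical agents, $F_k=A_0$ and $G_kH_{k-1}=A_1$, was studied by Paunonen and Seifert \cite{PS17,PS18,PS20}; see also the survey \cite[Section~4.4]{BS22}. They assume that $A_0$ is stable and that $A_1R(\lambda,A_0)A_1=\phi(\lambda)A_1$ for a scalar \emph{characteristic function} $\phi$. According to \cite[Theorems~2.7, 2.11 and 2.15]{PS20}, if $\phi$ is completely monotonic and $\phi(0)=1$ then the semigroup is bounded and
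\begin{equation}\label{eq:PS}
\|AT(t)\|=O\big(t^{-1/2}\log(t)^{|1/2-1/p|}\big),\quad t\to\infty.
\end{equation}
The same estimate holds uniformly for finite truncations \cite[Theorem~3.3]{PS20}. The logarithm, which was conjectured in \cite{PS17} to be superfluous, is removed in \cite[Theorem~2.14]{PS20} under further assumptions on $\phi$. For identical agents $T(t)$ is a convolution operator, and these questions are close to the stability theory of difference schemes \cite{BTW,CF22,Tho65}. For the system \eqref{eq:sys} the Fourier transform in $k$ is no longer available. Heterogeneous chains have been studied in control theory through products of transfer functions, which describe how a signal is amplified between two agents; see for instance \cite{LV07,MBL19,SH07}. We are not aware of earlier results which characterise boundedness of the semigroup, or give its exact decay rate, for such chains.

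We make three standing assumptions.
\begin{enumerate}
\item[(A1)] There exist $M\ge1$ and $\delta>0$ such that $\|F_k\|,\|G_k\|,\|H_k\|\le M$ and $\|e^{tF_k}\|\le Me^{-\delta t}$ for all $k\in\ZZ$ and $t\ge0$.
\item[(A2)] Each agent has a scalar characteristic function $\phi_k$, which is to say that $H_kR(\lambda,F_k)G_k=\phi_k(\lambda)\,\mathrm{Id}$.
\item[(A3)] The products $\Phi_I=\prod_{k\in I}\phi_k$, taken over finite intervals $I\subseteq\ZZ$, satisfy $K=\sup_I\sup_{s\in\RR}|\Phi_I(is)|<\infty$.
\end{enumerate}
The empty interval is allowed, so $K\ge1$. For identical agents, with $A_1=GH$ a rank factorisation, these are the hypotheses of \cite[Theorem~2.7]{PS20} without complete monotonicity. In general (A3) is a standard form of \emph{string stability}. It permits individual agents to amplify signals, and it permits the functions $\phi_k$ to vanish on the imaginary axis.

Our main results are in Section~\ref{sec:infinite}. Theorem~\ref{thm:bdd} shows that the semigroup is always bounded on $X_2$, and that for $p\ne2$ it is bounded on $X_p$ if and only if the inverse Laplace transforms of the functions $\Phi_I$ are bounded in $L^1$. Theorem~\ref{thm:rate} shows that whenever the semigroup is bounded we have
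$$c\,\Gamma(Ct)\le\|AT(t)\|\le C\,\Gamma(ct),\quad t\ge1,$$
where
\begin{equation}\label{eq:Gamma}
\Gamma(t)=e^{-t}+\sup\big\{|s\Phi_I(is)|:s\in\RR,\ |I|\ge t\big\},\quad t>0.
\end{equation}
Consequently a resolvent bound $O(|s|^{-\alpha})$ is equivalent to the decay rate $O(t^{-1/\alpha})$, just as on Hilbert space (Theorem~\ref{thm:res}). In particular \eqref{eq:PS} holds, without the logarithm, for an arbitrary sequence of completely monotonic agents (Theorem~\ref{thm:mon}). We also show that these conclusions can fail without (A2), and that the two main theorems can fail without (A3). Section~\ref{sec:finite} deals with finite chains and rings, and Section~\ref{sec:platoon} with mixed platoons.

The proofs have two main ingredients. The first is that $\log|\Phi_I|$ behaves locally like a polynomial of bounded degree, however many different factors $\Phi_I$ contains. The second is a trace inequality which controls the state of the whole chain at one instant by the signal at one site. Our use of van der Corput's lemma and of the Carlson--Beurling inequality follows Brenner, Thom\'ee and Wahlbin \cite{BTW}.

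We write $\sigma(A)$ for the spectrum of $A$ and $R(\lambda,A)=(\lambda-A)^{-1}$ for its resolvent. The letters $I,J$ denote finite intervals of integers, and $(j,k]=\{j+1,\dots,k\}$. The Fourier transform is $\hat u(s)=\int_\RR e^{-ist}u(t)\,\dd t$, the norm of $L^p(\RR)$ is $\|\cdot\|_p$, and $p'$ is the conjugate exponent. The letters $C,c$ denote positive constants which may change from line to line. Unless indicated by a subscript, they depend only on $m,M,\delta,K,p$ and on any bounds assumed in the statement at hand. We write $f\asymp g$ if $cf\le g\le Cf$.

\section{Infinite heterogeneous systems}\label{sec:infinite}

For $t\ge0$ let $\tilde G_k(t)=e^{tF_k}G_k$ and $\tilde H_k(t)=H_ke^{tF_k}$, and define $g_k$ by $H_ke^{tF_k}G_k=g_k(t)\,\mathrm{Id}$. We extend these functions by zero to $t<0$. Let $g_I$ be the convolution of the functions $g_k$, $k\in I$, so that $\hat g_I(s)=\Phi_I(is)$ and $g_\emptyset$ is the Dirac mass. Let
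$$K_p=\sup_I\sup_{\|u\|_p\le1}\|g_I*u\|_p,\quad 1\le p\le\infty.$$
Then $K_2=K$ and $K_p=K_{p'}\le K_1=\sup_I\|g_I\|_1$.

By variation of constants $T(t)$ is a lower triangular block matrix, with
\begin{equation}\label{eq:blocks}
T(t)_{kk}=e^{tF_k},\qquad T(t)_{kj}=(\tilde G_k*g_{(j,k-1]}*\tilde H_j)(t),\quad k>j.
\end{equation}
By (A1), both $\|T(t)_{k,k-n}\|$ and $|g_I(t)|$ for $|I|=n+1$ are at most $M^3e^{-\delta t}(M^3t)^n/n!$. Since $n!\ge(n/e)^n$, there is a constant $\theta\in(0,1)$ such that for $t\ge0$ and $n\notin[\theta t,t/\theta]$ we have
\begin{equation}\label{eq:cone}
\|T(t)_{k,k-n}\|,\ \|(AT(t))_{k,k-n}\|,\ |g_I(t)|\le Ce^{-c(n+t)},
\end{equation}
where $|I|=n\ge1$ in the last estimate. Let $R_0=2eM^2$. Then $|\phi_k(\lambda)|\le R_0/(e|\lambda|)$ for $|\lambda|\ge R_0$, so Cauchy's estimates and the three lines theorem give
\begin{align}
|\Phi_I^{(a)}(is)|&\le C|s|^{-a}\Big(\frac{2R_0}{e|s|}\Big)^{|I|},&& |s|\ge2R_0,\ 0\le a\le2,\label{eq:high}\\
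|\Phi_I(\lambda)|&\le K\exp(-|I|\re\lambda/R_0),&&0\le\re\lambda\le1.\label{eq:three}
\end{align}

We shall also use the \emph{transposed system}, whose $k$-th agent is given by $(F_{-k}^T,H_{-k}^T,G_{-k}^T)$. It has the same characteristic functions in reverse order. The norm of its semigroup on $X_{p'}$ equals the norm of $T(t)$ on $X_p$.

\subsection{Products of characteristic functions}

Let $\eps=(2e^2K)^{-1}$. The functions $\phi_k$ are uniformly Lipschitz on $\re\lambda\ge-\delta/2$. We may therefore fix a constant $r>0$ with $10r\le\min\{1,\delta/2\}$ such that, for all $k\in\ZZ$ and $s_0\in\RR$,
$$|\phi_k(iz)-\phi_k(is_0)|\le\eps/2\quad\text{on the disc }\Delta=\{z\in\CC:|z-s_0|<10r\}.$$
The following objects depend on the \emph{centre} $s_0$, but none of our constants will. Let $U=[s_0-2r,s_0+2r]$. We call an index $k$ \emph{small} if $|\phi_k(is_0)|\le\eps$, and we let $b_I$ be the number of small indices in $I$. If $k$ is not small, write $\phi_k(iz)=e^{-\psi_k(z)}$ with $\psi_k$ holomorphic and $|\psi_k|\le C$ on $\Delta$. If $k$ is small, let $\psi_k$ be the constant $2+\log K$, so that $|\phi_k(iz)|\le e^{-\psi_k}$ on $\Delta$. With $\Psi_I=\sum_{k\in I}\psi_k$ we then have
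$$\Phi_I(iz)=Z_I(z)e^{-\Psi_I(z)},\quad z\in\Delta,$$
where $Z_I$ is holomorphic, $|Z_I|\le1$, and $Z_I=1$ if $b_I=0$. For real $s\in\Delta$ let
$$D_I(s)=1+\log K+\re\Psi_I(s),\qquad\Theta_I(s)=\im\Psi_I(s).$$
Thus $|\Phi_I(is)|\le Ce^{-D_I(s)}$. Both $D_I$ and $\Theta_I$ extend to holomorphic functions on $\Delta$, bounded by $C|I|$ if $I\ne\emptyset$. Applying \eqref{eq:three} to each of the at most $b_I+1$ intervals which remain when the small indices are deleted from $I$, we obtain
\begin{equation}\label{eq:Psi}
\re\Psi_I(s-iy)\ge|I|y/R_0+b_I-\log K,\quad s-iy\in\Delta,\ y\ge0.
\end{equation}
In particular, on $\Delta\cap\RR$ we have
\begin{equation}\label{eq:D}
D_I\ge1+b_I,\qquad D_J\le D_I+2\log K\quad\text{for }J\subseteq I.
\end{equation}
For $s\in U$ and $0\le y\le r$ the left-hand side of \eqref{eq:Psi} is at most $\re\Psi_I(s)+y\Theta_I'(s)+C|I|y^2$. Taking $y$ to be a small constant gives
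\begin{equation}\label{eq:delay}
\Theta_I'(s)\ge c|I|-CD_I(s),\quad s\in U.
\end{equation}

Our first lemma compares $D_I$ with a polynomial of bounded degree.

\begin{lem}\label{lem:poly}
There exists an integer $d\ge1$, depending only on $M,\delta,K$, such that the following hold for every centre $s_0$ and every $I\ne\emptyset$.
\begin{enumerate}[\upshape(a)]
\item The function $D_I$ has at most $d$ zeros $\zeta_l$, counted with multiplicity, in the disc $|z-s_0|\le4r$, and $|D_I(z)|\asymp|I|\prod_l|z-\zeta_l|$ for $|z-s_0|\le3r$.
\item For every compact interval $V\subseteq U$,
$$|I|\,|V|^d+|V|\max_V|D_I'|\le C\max_VD_I.$$
\item For $s\in U$ let $\varrho_I(s)$ be the minimum of $r$ and the numbers $|s-\zeta_l|$. Then $D_I(s)\ge c|I|\varrho_I(s)^d$, we have $|D_I(z)|\asymp D_I(s)$ for $|z-s|\le\varrho_I(s)/2$, and
$$\int_U\frac{\dd s}{D_I(s)\varrho_I(s)}\le C.$$
\end{enumerate}
\end{lem}

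\begin{proof}
We first show that $\max_UD_I\ge c|I|$. Otherwise there is a sequence of systems satisfying (A1)--(A3) with the same constants, together with centres $s_n$ and intervals $I_n$, such that $\max_UD_{I_n}/|I_n|\to0$. Then $|I_n|\to\infty$ by \eqref{eq:D}. The functions
$$v_n(s)=-\frac1{|I_n|}\sum_{k\in I_n}\log\max\{|\phi_k(is)|,\eps/2\},\quad s\in\RR,$$
are uniformly bounded and uniformly Lipschitz, and $v_n(s)\ge1$ for $|s|\ge R_0$. For any choice of centre we have, on $\Delta\cap\RR$,
\begin{equation}\label{eq:vn}
\bigg|v_n-\frac{D_{I_n}}{|I_n|}\bigg|\le C\frac{1+b_{I_n}}{|I_n|},\qquad v_n\ge\frac{\re\Psi_{I_n}}{|I_n|}\ge\frac{b_{I_n}-\log K}{|I_n|}.
\end{equation}
Using the centres $s_n$ and \eqref{eq:D} we see that $v_n\to0$ uniformly on $[s_n-2r,s_n+2r]$, so the sequence $(s_n)$ is bounded. After passing to a subsequence, $v_n$ converges locally uniformly to a continuous function $v\not\equiv0$ whose zero set has non-empty interior. Now take any zero of $v$ as the centre. By the second part of \eqref{eq:vn} we have $b_{I_n}/|I_n|\to0$, and then by the first part $v=\lim D_{I_n}/|I_n|$ on $\Delta\cap\RR$. By Montel's theorem $v$ is real-analytic there. Hence the interior of the zero set of $v$ is closed as well as open, which is a contradiction.

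After a translation, the functions $D_I/|I|$ thus lie in a compact family of holomorphic functions on $\Delta$ which does not contain zero. Hurwitz's theorem gives the bound $d$. Let $P(z)=\prod_l(z-\zeta_l)$ and $f=D_I/(|I|P)$. Then $|f|\le C$ for $|z-s_0|\le5r$ by the maximum principle, $f$ has no zeros for $|z-s_0|\le4r$, and $\max_U|f|\ge c$. Harnack's inequality for $\log(C/|f|)$ now gives (a).

Since $P$ is monic of degree at most $d$, we have $\max_V|P|\ge c|V|^d$, and $|P|\le C\max_V|P|$ within distance $|V|/4$ of $V$. So (b) follows from (a) and Cauchy's estimate. The first two statements in (c) are immediate from (a). The zeros are non-real by \eqref{eq:D}. If $\varrho_I(s)=|s-\zeta|$ for a zero $\zeta$, then $|\re\zeta-\zeta_l|\le2|s-\zeta_l|$ for all $l$, and so
$$1\le D_I(\re\zeta)\le CD_I(s)\frac{|\im\zeta|}{|s-\zeta|}.$$
The integrand in (c) is therefore at most $r^{-1}+C\sum_l|\im\zeta_l|\,|s-\zeta_l|^{-2}$, and the result follows.
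\end{proof}

We next describe how a signal with a narrow band of frequencies travels along the chain. Fix smooth functions $\chi,\tilde\chi\colon\RR\to[0,1]$, supported in $[-1,1]$ and $[-2,2]$ respectively, such that $\sum_{l\in\ZZ}\chi(\cdot-l)=1$ and $\tilde\chi=1$ on $[-1,1]$. Given a centre $s_0$ and $\eta\in(0,r]$, let
$$\hat w_J(s)=\chi\Big(\frac{s-s_0}\eta\Big)\Phi_J(is),\qquad\mu_J=\Theta_J'(s_0),\qquad E_J=\min_{|s-s_0|\le2\eta}D_J(s),$$
and define $\tilde w_J$ in the same way as $w_J$ using $\tilde\chi$. The delay $\mu_J$ is additive in $J$. By \eqref{eq:delay} and the bound $|\Theta_J''|\le C|J|$ on $U$, there is a constant $\eta_0\in(0,r]$ such that for $\eta\le\eta_0$ we have
\begin{equation}\label{eq:mu}
\mu_J\ge c|J|-CE_J,\qquad|\mu_J|\le C|J|.
\end{equation}

\begin{lem}\label{lem:packet}
Let $\eta\le\eta_0$, $L\ge\eta^{-2}$ and $|J|\le L$. For all integers $a\ge0$,
\begin{equation}\label{eq:packet}
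|w_J(t)|+|\tilde w_J(t)|\le C_a\eta e^{-E_J/2}\Big(1+\frac{|t-\mu_J|}{\eta L}\Big)^{-a},\quad t\in\RR.
\end{equation}
Moreover,
\begin{equation}\label{eq:base}
\sum_{j<k\le j+\eta^{-2}}|w_{(j,k]}(t)|\le C,\quad j\in\ZZ,\ t\in\RR.
\end{equation}
\end{lem}

\begin{proof}
Let $|s-s_0|\le2\eta$. Within distance $r$ of $s$ on the real line we have $0<D_J\le CL$ and $|D_J''|\le CL$. Taylor's formula at the points $s\pm c(D_J(s)/L)^{1/2}$ therefore gives $|D_J'(s)|\le C(LD_J(s))^{1/2}$. We also have $|\Theta_J'(s)-\mu_J|\le C\eta L$. Since $(\eta L)^{-1}\le L^{-1/2}$, it follows for complex $z$ with $|z-s|\le(\eta L)^{-1}$ that
$$\re(\Psi_J(z)-i\mu_Jz)\ge D_J(s)-CD_J(s)^{1/2}-C\ge E_J/2-C.$$
By Cauchy's estimates,
\begin{equation}\label{eq:deriv}
\Big|\frac{\dd^a}{\dd s^a}\big(\Phi_J(is)e^{i\mu_Js}\big)\Big|\le C_a(\eta L)^ae^{-E_J/2},\quad|s-s_0|\le2\eta.
\end{equation}
As $\eta^{-1}\le\eta L$, integration by parts gives \eqref{eq:packet}.

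Let $n\ge1$, and consider those $k>j$ for which $E_{(j,k]}\le n$ and $\mu_{(j,k]}$ lies in a given interval of length $\eta^{-1}$. If $k<k'$ are two such indices, then $\eta^{-1}\ge\mu_{(k,k']}\ge c(k'-k)-Cn$ by \eqref{eq:D} and \eqref{eq:mu}. So there are at most $Cn\eta^{-1}$ of them. By \eqref{eq:packet} with $L=\eta^{-2}$, the sum in \eqref{eq:base} is at most $C\sum_{n\ge1}\sum_{l\in\ZZ}ne^{-n/2}(1+|l|)^{-2}$.
\end{proof}

\subsection{Boundedness of the semigroup}

The next result is the trace inequality mentioned in the introduction.

\begin{prp}\label{prp:trace}
Let $1\le p\le\infty$ and suppose that $K_p<\infty$. Then
$$\big\|\big((g_{(j,k]}*u)(t)\big)_{k>j}\big\|_{\ell^p}\le C\|u\|_p,\quad u\in L^p(\RR),\ j\in\ZZ,\ t\in\RR.$$
\end{prp}

\begin{proof}
For $p=\infty$ this is immediate, so let $p<\infty$.

\emph{Step 1: a single frequency band.} Fix a centre $s_0$ and an integer $q\ge2$ such that $\eta=q^{-2}\le\eta_0$. Let $\nu(L)$ be the supremum over $j\in\ZZ$ of the norms of the maps
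$$L^p(\RR)\to\ell^p,\qquad u\mapsto\big((w_{(j,k]}*u)(0)\big)_{j<k\le j+L}.$$
We claim that $\nu(q^{4d+1})\le C$. By \eqref{eq:packet} we have $\|w_J\|_1\le C$ for $|J|\le q^4$, so \eqref{eq:base} and Schur's test give $\nu(q^4)\le C$. It thus suffices to prove that
\begin{equation}\label{eq:rec}
\nu(L)\le C(\nu(L')+1)\quad\text{for }L=q^l,\ L'=q^{l-1},\ 5\le l\le4d+1.
\end{equation}

We may take $j=0$ and $\|u\|_p=1$. For $0\le i<q$ let $J_i=(0,iL']$ and $v_i=\tilde w_{J_i}*u$. Convolution with $\tilde w_{J_i}$ has norm at most $CK_p$ on $L^p(\RR)$, and
$$w_{(0,k]}*u=w_{(iL',k]}*v_i,\quad iL'<k\le(i+1)L'.$$
Call a quantity \emph{negligible} if it is at most $C_aq^{-a}$ for every $a$. Since $\eta L=L'/q$ and $L\le q^{4d+1}$, it follows from \eqref{eq:packet} that for $|J|\le L$ the restrictions of $w_J$ and $\tilde w_J$ to $\{|t-\mu_J|>L'\}$ have negligible norm in $L^1\cap L^\infty$. Now $|\mu_{(iL',k]}|\le CL'$. So in evaluating $(w_{(iL',k]}*v_i)(0)$ we may replace $v_i$ by its restriction to an interval $[-C_0L',C_0L']$, with a negligible error. Up to another negligible error, this restriction depends only on the values of $u$ on
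$$W_i=\{t\in\RR:|t+\mu_{J_i}|\le(C_0+1)L'\}.$$
Hence
$$\big\|\big((w_{(0,k]}*u)(0)\big)_{iL'<k\le(i+1)L'}\big\|_{\ell^p}\le C\nu(L')\big(\|u\|_{L^p(W_i)}+q^{-1}\big)+Cq^{-1}.$$
If $E_{J_i}>q$ then $\|v_i\|_p$ is itself negligible by \eqref{eq:packet}, and the term $\|u\|_{L^p(W_i)}$ may be omitted. If $i<i'$ are two of the remaining indices, then \eqref{eq:D} and \eqref{eq:mu} give $\mu_{J_{i'}}-\mu_{J_i}\ge c(i'-i)L'-Cq$. As $q\le L'$, the corresponding intervals $W_i$ have bounded overlap. Summing $p$-th powers proves \eqref{eq:rec}.

\emph{Step 2: all frequencies.} By translation we may take $j=0$ and $t=0$. Any bounded range of $k$ is handled by H\"older's inequality. Let $n$ be a large power of 2, let $n<k\le2n$, and let $u_n$ be the restriction of $u$ to $[-2n/\theta,-\theta n]$. By \eqref{eq:cone}, replacing $u$ by $u_n$ changes $(g_{(0,k]}*u)(0)$ by at most $Ce^{-ck}\|u\|_p$. Since $\sum_n\|u_n\|_p^p\le C\|u\|_p^p$, it is enough to show that
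\begin{equation}\label{eq:dyadic}
\big\|\big((g_{(0,k]}*u_n)(0)\big)_{n<k\le2n}\big\|_{\ell^p}\le C\|u_n\|_p.
\end{equation}

Let $q=\lceil n^{1/(4d)}\rceil$ and $\eta=q^{-2}$, so that $2n\le q^{4d+1}$ and $n\eta^d\ge c\sqrt n$. Cover $[-2R_0,2R_0]$ by at most $C$ intervals of the form $U$. By Lemma~\ref{lem:poly}(c) we have $|\Phi_{(0,n]}(is)|\le Ce^{-c\sqrt n}$ on $[-2R_0,2R_0]\setminus B$, where $B$ is a union of at most $C$ intervals of length $2\eta$. By (A3) and \eqref{eq:high},
$$\int_{\RR\setminus B}|\Phi_{(0,k]}(is)|\,\dd s\le Ce^{-c\sqrt n},\quad n<k\le2n.$$
At most $C$ of the functions $\chi((\cdot-s_0)/\eta)$, $s_0\in\eta\ZZ$, fail to vanish on $B$. The function $g_{(0,k]}$ is the sum of the corresponding functions $w_{(0,k]}$ and a remainder bounded by $Ce^{-c\sqrt n}$. Now \eqref{eq:dyadic} follows from Step~1 and the estimate $\|u_n\|_1\le Cn\|u_n\|_p$.
\end{proof}

\begin{prp}\label{prp:transfer}
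Let $1\le p\le\infty$ and suppose that $K_p<\infty$. Then $\|T(t)\|\le C$ on $X_p$ for all $t\ge0$, and
$$\|AT(t)\|\le Ce^{-ct}+C\sup_{|I|\ge\lfloor\theta t/3\rfloor}\,\sup_{\|u\|_p\le1}\|g_I'*u\|_p,\quad t\ge6/\theta.$$
\end{prp}

\begin{proof}
Since $\|\tilde G_k(t)\|\le M^2e^{-\delta t}$, Proposition~\ref{prp:trace} and Minkowski's inequality give
\begin{equation}\label{eq:trace2}
\big\|\big((\tilde G_k*g_{(j,k-1]}*v)(t)\big)_{k>j}\big\|_{\ell^p}\le C\|v\|_p,\quad v\in L^p(\RR,\CC^{m_0}),
\end{equation}
the term $k=j+1$ being estimated by H\"older's inequality. As $\|A\|\le C$ we may assume that $t\ge6/\theta$. Let $n=\lfloor\theta t/3\rfloor\ge2$ and $Q_a=(an,(a+1)n]$, $a\in\ZZ$. By \eqref{eq:cone} and Schur's test, up to operators of norm at most $Ce^{-ct}$ both $T(t)$ and $AT(t)$ consist of the blocks which map $\ell^p(Q_a)$ to $\ell^p(Q_b)$ with $2\le b-a\le C$. It suffices to estimate one such block.

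Let $j_0=(a+1)n$, $j_1=bn$ and $I=(j_0,j_1]$, so that $|I|\ge n$. If $x$ is supported in $Q_a$ and $k\in Q_b$, then by \eqref{eq:blocks}
$$(T(t)x)_k=(\tilde G_k*g_{(j_1,k-1]}*g_I*u)(t),\qquad u=\sum_{j\in Q_a}g_{(j,j_0]}*\tilde H_jx_j.$$
The same formula with $g_I'$ in place of $g_I$ gives $(AT(t)x)_k$. For $v\in L^{p'}(\RR,\CC^{m_0})$,
$$\int_\RR u(\tau)^Tv(-\tau)\,\dd\tau=\sum_{j\in Q_a}x_j^T(\tilde H_j^T*g_{(j,j_0]}*v)(0).$$
So \eqref{eq:trace2}, applied to the transposed system with exponent $p'$, shows that $\|u\|_p\le C\|x\|$. Both claims now follow from \eqref{eq:trace2}, with $v=g_I*u$ and $v=g_I'*u$ respectively.
\end{proof}

This settles the case $p=2$. For other values of $p$ the obstruction to boundedness is dispersion. We call the system \emph{non-dispersive} if for every $h\ge1$ there exists $C_h>0$ such that, for every centre, every $J$ and every compact interval $V\subseteq U$,
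\begin{equation}\label{eq:ND}
b_J=0\ \text{ and }\ \max_VD_J\le h\quad\Longrightarrow\quad|V|^2\max_V|\Theta_J''|\le C_h.
\end{equation}
We shall relate this property to the more explicit condition
\begin{equation}\label{eq:int}
\sup_I\int_\RR\big|\Phi_I(is)\Phi_I''(is)-\Phi_I'(is)^2\big|^{1/2}\,\dd s<\infty.
\end{equation}
Write $\|\hat u\|_{\mathcal W}=\|u\|_1$. We use two classical inequalities; see \cite[Chapter~1]{BTW}. The Carlson--Beurling inequality states that $\|f\|_{\mathcal W}^2\le C\|f\|_2\|f'\|_2$. Van der Corput's lemma states that if $\Theta$ is real and $|\Theta''|\ge\gamma>0$ on an interval containing the support of $f\in C_c^1(\RR)$, then $|\int e^{i\Theta}f|\le C\gamma^{-1/2}\|f'\|_1$.

\begin{lem}\label{lem:nec}
Suppose that \eqref{eq:int} holds, or that $\T$ is bounded on $X_p$ for some $p\ne2$. Then the system is non-dispersive.
\end{lem}

\begin{proof}
In this proof constants may depend on $h$. Let $J=(j,j']$ and $V$ satisfy the hypothesis of \eqref{eq:ND}, and let $\omega=|V|\le1$ and $\Lambda=\omega^2\max_V|\Theta_J''|$. We have to bound $\Lambda$, so we may assume that it is large. By Lemma~\ref{lem:poly}(b), $\Theta_J''$ differs on $V$ from a Taylor polynomial of degree $d-1$ by at most $C|J|\omega^d\le C$. By Markov's inequality for polynomials there is therefore an interval $V'=[s_1-\eta,s_1+\eta]\subseteq V$, with $\eta=c\omega\le\eta_0$, on which $|\Theta_J''|\ge\Lambda/(2\omega^2)$. On $V'$ the integrand in \eqref{eq:int} for $I=J$ equals $|\Phi_J(is)||\Psi_J''(s)|^{1/2}\ge c\Lambda^{1/2}/\omega$. Hence \eqref{eq:int} implies that $\Lambda\le C$.

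Suppose now that $\T$ is bounded on $X_p$ with $p\ne2$. Passing to the transposed system if necessary, we may assume that $p<2$. Define signals $y_k=g_{(j,k]}*y_j$ by
$$\hat y_k(s)=\frac1\eta\chi\Big(\frac{s-s_1}\eta\Big)\Phi_{(j,k]}(is),\quad k\ge j.$$
Then $\|y_k\|_\infty\le C$ and $|y_j(t)|\le C_a(1+\eta|t|)^{-a}$ for all $a$. We claim that
\begin{equation}\label{eq:claim}
\sum_{k\ge j}|y_k(t)|^p\le C/\eta,\quad t\in\RR.
\end{equation}
First let $t\le t_0=\theta/(2\eta^2)$. The terms with $k-j\le\eta^{-2}$ are controlled by \eqref{eq:base} for the centre $s_1$. If $n=k-j>\eta^{-2}$, then $\|g_{(j,k]}\|_\infty\le C$ by (A3) and \eqref{eq:high}. Since $\eta n\ge n^{1/2}\ge\eta^{-1}$, it follows from \eqref{eq:cone} that
$$|y_k(t)|\le Ce^{-cn}+C\int_{-\infty}^{-\theta n/2}|y_j(\tau)|\,\dd\tau\le Cn^{-2}.$$
Thus \eqref{eq:claim} holds for $t\le t_0$. Now fix a unit vector $\mathbf e\in\CC^{m_0}$, let $\xi\in X_p$ have the single entry $\xi_{j+1}=G_{j+1}\mathbf e$, and set
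$$x(t)=\int_{-\infty}^ty_j(\tau)T(t-\tau)\xi\,\dd\tau.$$
By \eqref{eq:blocks} we have $x_k=(\tilde G_k*y_{k-1})\mathbf e$ and $H_kx_k=y_k\mathbf e$ for $k>j$, while $x_k=0$ for $k\le j$. Minkowski's inequality gives $\|x(t_0)\|\le C\eta^{-1/p}$. For $t\ge t_0$, boundedness of the semigroup then yields
$$\|x(t)\|\le C\|x(t_0)\|+C\int_{t_0}^\infty|y_j(\tau)|\,\dd\tau\le C\eta^{-1/p},$$
which proves \eqref{eq:claim}.

We have $|\Theta_I''|\le C_0|I|$ on $U$ for all $I$, and in particular $|J|\ge\Lambda/(C_0\omega^2)$. Let $Q$ consist of the last $\lceil\Lambda/(4C_0\omega^2)\rceil$ indices of $J$. For $k\in Q$ we have on $V'$, using \eqref{eq:D} and Lemma~\ref{lem:poly}(b),
$$\frac\Lambda{4\omega^2}\le|\Theta_{(j,k]}''|\le\frac{2\Lambda}{\omega^2},\qquad D_{(j,k]}\le C,\qquad|D_{(j,k]}'|\le\frac C\eta.$$
Let $\tau_k=\Theta_{(j,k]}'(s_1)$. Plancherel's theorem and van der Corput's lemma give
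$$\|y_k\|_2^2\ge\frac c\eta,\qquad\int_\RR|t-\tau_k|^2|y_k(t)|^2\,\dd t\le\frac{C\Lambda^2}{\eta^3},\qquad\|y_k\|_\infty\le\frac C{\Lambda^{1/2}}.$$
So at least half of the mass of $|y_k|^2$ lies within distance $C\Lambda/\eta\le C|Q|$ of $\tau_k$. The points $\tau_k$, $k\in Q$, lie within distance $C|Q|$ of one another. Hence there is a single interval $W$ of length at most $C|Q|$ for which
$$\frac{c|Q|}\eta\le\sum_{k\in Q}\int_W|y_k|^2\le C\Lambda^{p/2-1}\int_W\sum_{k\in Q}|y_k|^p\le C\Lambda^{p/2-1}\frac{|Q|}\eta,$$
by \eqref{eq:claim}. As $p<2$, we conclude that $\Lambda\le C$.
\end{proof}

\begin{lem}\label{lem:suff}
Suppose that the system is non-dispersive. Then \eqref{eq:int} holds, $K_1\le C$, and $\|g_I'\|_1\le C\Gamma(n)$ whenever $n\ge1$ is an integer and $|I|\ge4n$.
\end{lem}

\begin{proof}
Fix a centre $s_0$ and $I\ne\emptyset$, and let $U_0=[s_0-r,s_0+r]$. We first prove that
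\begin{equation}\label{eq:second}
|D_I'|\le CD_I/\varrho_I,\qquad|\Psi_I''|\le CD_I^3/\varrho_I^2\qquad\text{on }U_0.
\end{equation}
Let $s\in U_0$, $h=D_I(s)$ and $\varrho=\varrho_I(s)$. The required bounds for $D_I'(s)$ and $D_I''(s)$ follow from Lemma~\ref{lem:poly}(c) and Cauchy's estimates. By \eqref{eq:D} and Lemma~\ref{lem:poly}(b),(c), every $J\subseteq I$ satisfies $|D_J'|\le Ch/\varrho$ on $[s-\varrho/2,s+\varrho/2]$. Now cut $I$ into consecutive pieces, ending a piece as soon as the sum of $\re\psi_k(s)$ over it is at least 1. The sum over a final incomplete piece is at least $-\log K$, so there are at most $h+1$ pieces. After deleting the $b_I\le h$ small indices, which do not contribute to $\Theta_I$, we are left with at most $2h+1$ intervals $J$ such that $b_J=0$ and $D_J(s)\le C$. Each of these satisfies $D_J\le C$ on the interval of length $\varrho/h$ centred at $s$, with $C$ independent of $h$. So $|\Theta_J''(s)|\le Ch^2/\varrho^2$ by \eqref{eq:ND}, and summing over $J$ gives \eqref{eq:second}.

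On $U_0$ the integrand in \eqref{eq:int} is
$$e^{-\re\Psi_I}\big|Z_IZ_I''-(Z_I')^2-Z_I^2\Psi_I''\big|^{1/2}\le\frac{CD_I^{3/2}e^{-D_I}}{\varrho_I}\le\frac C{D_I\varrho_I}.$$
Thus \eqref{eq:int} follows from Lemma~\ref{lem:poly}(c) and \eqref{eq:high}.

Next let $\beta\in C^1(\RR)$ be supported in a subinterval of $[-3R_0,3R_0]$ of length $\ell$, with $|\beta|\le C$ and $|\beta'|\le C/\ell$. We claim that
\begin{equation}\label{eq:mult}
\|\beta\hat g_I\|_{\mathcal W}\le C\|\beta\hat g_I\|_\infty^{1/2}.
\end{equation}
Using a fixed partition of unity we may assume that $\beta$ is supported in the interior of an interval $U_0$. The function $\varrho_I$ is positive and 1-Lipschitz. So $U_0$ can be covered with bounded overlap by intervals $V\subseteq U_0$ on which $c\varrho_I\le|V|\le\varrho_I/2$, with a subordinate partition of unity satisfying $|\chi_V'|\le C/|V|$. On $V$ we have $D_I\asymp h_V=\min_VD_I$. Let $\mu$ be a value of $\Theta_I'$ on $V$, and let $f(s)=\chi_V(s)\beta(s)\Phi_I(is)e^{i\mu s}$. Then $f$ is supported in an interval of length $\ell'=\min\{\ell,|V|\}$, and $|f'|\le Ch_V^3e^{-h_V}/\ell'$ by \eqref{eq:second}. By the Carlson--Beurling inequality,
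$$\|\chi_V\beta\hat g_I\|_{\mathcal W}=\|f\|_{\mathcal W}\le C\|\beta\hat g_I\|_\infty^{1/2}h_V^{3/2}e^{-h_V/2}\le C\|\beta\hat g_I\|_\infty^{1/2}\int_V\frac{\dd s}{D_I\varrho_I}.$$
Summing over $V$ and using Lemma~\ref{lem:poly}(c) proves \eqref{eq:mult}.

Fix a smooth function $\beta_0$ which is supported in $[-3R_0,3R_0]$ and equals 1 on $[-2R_0,2R_0]$. By \eqref{eq:high} and the Carlson--Beurling inequality,
$$\|s^a(1-\beta_0)\hat g_I\|_{\mathcal W}\le Ce^{-|I|},\quad a\in\{0,1\},\ |I|>a.$$
Together with \eqref{eq:mult} for $\beta=\beta_0$ this gives $K_1\le C$. If $|I|\ge4n$, then splitting $I$ into four intervals shows that $|\Phi_I(is)|\le(\Gamma(n)/|s|)^4$. We have $s\beta_0(s)=\sum_{l\ge0}2^{-l}\beta_1(2^ls)$, where $\beta_1(s)=s(\beta_0(s)-\beta_0(2s))$ vanishes for $|s|\le R_0$. Applying \eqref{eq:mult} to each term gives
$$\|g_I'\|_1\le Ce^{-n}+C\sum_{l\ge0}2^{-l}\min\{1,4^l\Gamma(n)^2\}\le C\Gamma(n),$$
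as required.
\end{proof}

We can now characterise boundedness of the semigroup.

\begin{thm}\label{thm:bdd}
Suppose that \textup{(A1)--(A3)} hold. Then $\T$ is bounded on $X_2$, and the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\T$ is bounded on $X_p$ for some $p\in[1,\infty]\setminus\{2\}$;
\item $\T$ is bounded on $X_p$ for all $p\in[1,\infty]$;
\item $\sup_I\|g_I\|_1<\infty$;
\item condition \eqref{eq:int} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Since $K_2=K$ and $K_p\le K_1$, Proposition~\ref{prp:transfer} gives the first statement and shows that (iii) implies (ii). Clearly (ii) implies (i). By Lemmas~\ref{lem:nec} and~\ref{lem:suff}, each of (i) and (iv) implies both (iii) and (iv).
\end{proof}

\subsection{Rates of convergence}

Our second main result identifies the rate of decay of $\dot x(t)=AT(t)x_0$ with the function $\Gamma$ defined in \eqref{eq:Gamma}.

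\begin{thm}\label{thm:rate}
Suppose that \textup{(A1)--(A3)} hold, let $1\le p\le\infty$, and suppose that $\T$ is bounded on $X_p$. Then
$$c\,\Gamma(Ct)\le\|AT(t)\|\le C\,\Gamma(ct),\quad t\ge1.$$
The constants depend only on $m,M,\delta,K,p$ and, if $p\ne2$, on $K_1$.
\end{thm}

\begin{proof}
For $p=2$ the upper bound follows from Proposition~\ref{prp:transfer} and Plancherel's theorem. For $p\ne2$ we have $K_1<\infty$ by Theorem~\ref{thm:bdd}. Proposition~\ref{prp:transfer} bounds the semigroup in terms of $K_1$, Lemmas~\ref{lem:nec} and~\ref{lem:suff} then bound $\|g_I'\|_1$, and a second application of Proposition~\ref{prp:transfer} gives the upper bound. Bounded ranges of $t$ are harmless because $\Gamma(t)\ge e^{-t}$.

Given $s\in\RR$, an interval $I=(j,j']$ and a unit vector $\mathbf e\in\CC^{m_0}$, let
\begin{equation}\label{eq:test}
x_k=\Phi_{(j,k-1]}(is)R(is,F_k)G_k\mathbf e,\quad k\in I,
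\end{equation}
and let $x_k=0$ otherwise. For $k\in I$ we have $H_kx_k=\Phi_{(j,k]}(is)\mathbf e$, and hence $c|\Phi_I(is)|\le\|x_k\|\le C$ by (A3). The vector $z=(is-A)x$ vanishes except in the positions $j+1$ and $j'+1$, its entries are bounded by $C$, and
$$AT(t)x=ise^{ist}x-is\int_0^te^{is(t-\tau)}T(\tau)z\,\dd\tau-T(t)z.$$
Suppose that $|I|=2n$ with $n>t/\theta$, and that $|s|\le2R_0$. By \eqref{eq:cone} and triangularity, the last two terms have norm at most $Ce^{-cn}$ in each position $k\in(j+n,j']$. Since $\|x\|\le Cn^{1/p}$, it follows that $|s\Phi_I(is)|\le C\|AT(t)\|+Ce^{-cn}$. Using \eqref{eq:high} for $|s|>2R_0$ and (A3) for longer intervals, we obtain
$$\Gamma(2n)\le C\|AT(t)\|+Ce^{-cn},\quad n>t/\theta.$$
Finally, $\|AT(t)\|\ge\|A\|e^{-t\|A\|}\ge\delta e^{-Ct}$. The last term above can therefore be absorbed by taking $n=\lceil C_0t\rceil$ for a large constant $C_0$.
\end{proof}

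For a general bounded semigroup with bounded generator on a Banach space, the resolvent bound in (ii) below gives the rate $(\log(t)/t)^{1/\alpha}$; see \cite{Mar11}. For our systems no logarithm occurs.

\begin{thm}\label{thm:res}
Suppose that \textup{(A1)--(A3)} hold, and let $1\le p\le\infty$ and $\alpha\ge1$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item there exist $C,c>0$ such that
\begin{equation}\label{eq:alpha}
|\Phi_I(is)|\le C\exp\big(-c|I|\min\{|s|,1\}^\alpha\big)\quad\text{for all }I\text{ and all }s\in\RR;
\end{equation}
\item $\sigma(A)\cap i\RR\subseteq\{0\}$ and $\|R(is,A)\|=O(|s|^{-\alpha})$ as $s\to0$;
\item $\Gamma(t)=O(t^{-1/\alpha})$ as $t\to\infty$.
\end{enumerate}
If $\T$ is bounded on $X_p$, then they hold if and only if $\|AT(t)\|=O(t^{-1/\alpha})$ as $t\to\infty$.
\end{thm}

\begin{proof}
If $\Phi_I(is)$ decays exponentially in $|I|$, then $is-A$ has a lower triangular inverse, with diagonal blocks $R(is,F_k)$ and
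\begin{equation}\label{eq:resblocks}
R(is,A)_{kj}=\Phi_{(j,k-1]}(is)R(is,F_k)G_kH_jR(is,F_j),\quad k>j.
\end{equation}
So (i) implies (ii) by Schur's test. By \eqref{eq:high}, (i) also implies (iii). Let $x$ be as in \eqref{eq:test} and let $\tilde x_k=\operatorname{dist}(k,\ZZ\setminus I)x_k$. Then $\|(is-A)\tilde x\|\le C|I|^{1/p}$ and $\|\tilde x\|\ge c|I|^{1+1/p}|\Phi_I(is)|$, so
\begin{equation}\label{eq:reslower}
|I|\,|\Phi_I(is)|\le C\|R(is,A)\|,\quad is\notin\sigma(A).
\end{equation}
We also have $|s\Phi_I(is)|\le\Gamma(|I|)$. Hence each of (ii) and (iii) implies that $|\Phi_I(is)|\le1/2$ whenever $|I|\ge C\min\{|s|,1\}^{-\alpha}$. Splitting an arbitrary interval into pieces of this length and a remainder gives (i). The last statement follows from Theorem~\ref{thm:rate}.
\end{proof}

When $\alpha=2$ boundedness is automatic. This case includes completely monotonic characteristic functions, which by Bernstein's theorem are those for which $g_k\ge0$.

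\begin{thm}\label{thm:mon}
Suppose that \textup{(A1)} and \textup{(A2)} hold, and that \eqref{eq:alpha} holds with $\alpha=2$. Then for $1\le p\le\infty$ the semigroup is bounded on $X_p$ and $\|AT(t)\|\le Ct^{-1/2}$, $t\ge1$. If $0\in\sigma(A)$ then $\|AT(t)\|\asymp t^{-1/2}$, $t\ge1$. The hypothesis \eqref{eq:alpha} with $\alpha=2$ is satisfied whenever every $\phi_k$ is completely monotonic and $\sup_I\Phi_I(0)<\infty$.
\end{thm}

\begin{proof}
Note that \eqref{eq:alpha} implies (A3). If $J$ and $V$ satisfy the hypothesis of \eqref{eq:ND}, then $|\Phi_J(is)|\ge e^{-h}$ on $V$. Since $V$ contains a point with $|s|\ge|V|/2$, we obtain $|J||V|^2\le C_h$. As $|\Theta_J''|\le C|J|$, the system is non-dispersive. The first statement now follows from Lemma~\ref{lem:suff} and Theorems~\ref{thm:bdd}--\ref{thm:res}.

Suppose that $0\in\sigma(A)$. Then for every $n$ there is an interval $J$ of length $n$ with $|\Phi_J(0)|\ge1/2$, for otherwise $\Phi_I(0)$ would decay exponentially in $|I|$. For large $n$, applying \eqref{eq:deriv} with $s_0=0$, $a=1$ and $L=\eta^{-2}=n$ shows that $|\Phi_J(is)|\ge1/4$ for $|s|\le cn^{-1/2}$. So $\Gamma(n)\ge cn^{-1/2}$, and Theorem~\ref{thm:rate} gives the lower bound.

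Finally, suppose that $g_k\ge0$ for all $k$, so that $|\phi_k(is)|\le\phi_k(0)$ and $K=\sup_I\Phi_I(0)$. Let $s\ne0$ and $s_*=\min\{|s|,1\}$. If $\phi_k(0)>1/(2K)$, then $f=g_k/\phi_k(0)$ is a probability density with $f(t)\le Ce^{-\delta t}$, and for some $\vartheta\in\RR$
$$1-|\hat f(s)|=\int_0^\infty(1-\cos(st+\vartheta))f(t)\,\dd t\ge cs_*^2.$$
Indeed, $f$ has mass at least $1/2$ on a fixed bounded interval, and the part of this interval where $1-\cos(st+\vartheta)\le\gamma s_*^2$ has measure at most $C\gamma^{1/2}$. If $I$ contains $b$ indices with $\phi_k(0)\le1/(2K)$, then splitting $I$ at these indices gives $\Phi_I(0)\le K2^{-b}$. Hence $|\Phi_I(is)|\le K2^{-b}\exp(-c(|I|-b)s_*^2)$, which implies \eqref{eq:alpha} with $\alpha=2$.
\end{proof}

\begin{rem}
Statements about orbits follow by the ergodic argument of \cite[Section~4]{PS17}. Suppose that $\T$ is bounded and that $\Gamma(t)\to0$. Then $T(t)x_0\to0$ if and only if $x_0$ lies in the closure of $\Ran A$, and $\|T(t)x_0\|=O(\Gamma(ct))$ for $x_0\in\Ran A$. Let $Sy=(\phi_k(0)y_{k-1})$, which is power-bounded by (A3), and let $\mathcal Mx=(H_kF_k^{-1}x_k)$. Then $\mathcal MAz=(1-S)(H_kz_k)$, and conversely the vector $z=(F_k^{-1}(x_k-G_ky_{k-1}))$ satisfies $\|Az-x\|\le M\|\mathcal Mx-(1-S)y\|$. So $x_0$ lies in $\Ran A$, or in its closure, if and only if $\mathcal Mx_0$ lies in $\Ran(1-S)$, or in its closure. These conditions say respectively that $n^{-1}\sum_{l=1}^nS^l\mathcal Mx_0$ is $O(n^{-1})$, or tends to zero, as $n\to\infty$.
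\end{rem}

\subsection{The role of the assumptions}

We now show that neither (A3) nor (A2) can be omitted. In both examples $\pi_t$ denotes a Poisson random variable with mean $t$. The first is a variant of the weighted shift in \cite[Proposition~4.9]{CCEL}.

\begin{ex}
Let $m=1$, $v_k=1/\log(|k|+2)$, $F_k=-1$, $G_k=v_k/v_{k-1}$ and $H_k=1$. Then (A1) and (A2) hold, and $T(t)_{kj}=(v_k/v_j)\mathbb P(\pi_t=k-j)$. We have $\EE v_{j+\pi_t}^2\le Cv_j^2$ for all $j$ and $t$. This is clear for $j\ge-4$. For $j<-4$, the bound $\mathbb P(\pi_t=n)\le n^{-1/2}$ shows that the event $|j+\pi_t|\le|j|^{1/4}$ has probability at most $C|j|^{-1/4}$, and outside this event $v_{j+\pi_t}\le4v_j$. Since $\frac{\dd}{\dd t}\mathbb P(\pi_t=n)=(n/t-1)\mathbb P(\pi_t=n)$, the Cauchy--Schwarz inequality gives $\|T(t)\|\le C$ and $\|AT(t)\|\le Ct^{-1/2}$ on $X_1$.

On $X_\infty$, however, $\|T(t)\|\ge v_0\EE\log(\pi_t+2)\to\infty$. Moreover, the intervals $(-n,0]$ show that $\Gamma(t)\ge ct^{-1/2}\log t$. So Theorems~\ref{thm:bdd} and~\ref{thm:rate} both fail without (A3). We do not know whether boundedness together with condition (ii) of Theorem~\ref{thm:res} implies the rate $t^{-1/\alpha}$ in the absence of (A3).
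\end{ex}

The second example is modelled on the Rudin--Shapiro construction \cite{Rud59}.

\begin{ex}
Let $p\ne2$ and $\alpha\ge2$. We construct a system with $m=3$ and $m_0=2$ which satisfies (A1), and whose transfer matrices $H_kR(is,F_k)G_k$ are contractions for all $s\in\RR$. Its semigroup is bounded on $X_p$ and condition (ii) of Theorem~\ref{thm:res} holds, but
\begin{equation}\label{eq:log}
\limsup_{t\to\infty}\,(t/\log t)^{1/\alpha}\|AT(t)\|>0.
\end{equation}

By transposition we may assume that $p<2$, and we use the equivalent $p$-norm on $\CC^3$. Fix an integer $\kappa$ such that $\kappa/p>(\kappa+1)/2$. For $q\ge1$ let $\ell=2^{\kappa q}$, $L=2^q\ell$, $n=(q+1)L$ and $a=L^{-1/\alpha}$. Consider stages $0,\dots,q+1$, each consisting of two directed paths. Every path has $L$ vertices, except that for $1\le l\le q$ the second path of stage $l$ has $L+2^{l-1}\ell$ vertices. Let $W$ act on functions on the vertices by moving values one step along the paths. The two final values of each stage are sent to the two initial vertices of the next by the matrix
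$$B=2^{-1/p}\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$
and those of the last stage are discarded. By the Riesz--Thorin theorem $B$, and hence $W$, is a contraction for the $p$-norm. Thus $A^{(q)}=ia-1+W$ generates a contraction semigroup.

Divide each stage into $L$ agents, each holding one vertex of the first path and one or two consecutive vertices of the second. Any unused coordinate decays independently. Placing the systems $A^{(q)}$ side by side without coupling, we obtain a system \eqref{eq:sys} satisfying (A1). With $z=(1+is-ia)^{-1}$, its non-zero transfer matrices are $\operatorname{diag}(z,z)$ or $\operatorname{diag}(z,z^2)$, multiplied by $B$ at the start of a stage. The Euclidean norm of $B$ is $2^{1/2-1/p}<1$. So the matrix version of \eqref{eq:resblocks} gives
$$\|R(is,A^{(q)})\|\le C\min\{L,1+|s-a|^{-2}\}\le C(1+|s|^{-\alpha}),\quad s\ne0,$$
uniformly in $q$.

Let $x$ be the indicator function of the last $\ell$ vertices of the first path of stage 0. Then $\|x\|=\ell^{1/p}$ and $\|(W-1)x\|\le2$. By uniqueness of binary expansions, each of the $2L$ vertices of the last stage is reached from the support of $x$ by exactly one route of length $n$. The corresponding entry of $W^nx$ is $\pm2^{-(q+1)/p}$, so $\|W^nx\|=\|x\|$. Since $e^{n(W-1)}x=\EE W^{\pi_n}x$ and $\EE|\pi_n-n|\le\sqrt n$, we obtain
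$$\|A^{(q)}e^{nA^{(q)}}x\|\ge a(\ell^{1/p}-2\sqrt n)-2\ge\frac a2\|x\|$$
for large $q$, by the choice of $\kappa$. As $a\asymp(\log(n)/n)^{1/\alpha}$, this proves \eqref{eq:log}.
\end{ex}

\section{Size-independent estimates for finite systems}\label{sec:finite}

Since $A$ is lower triangular, the semigroup of the open chain formed by any $N$ consecutive agents is a compression of $T(t)$. Such chains therefore inherit all the upper bounds of Section~\ref{sec:infinite}, with the same constants.

Consider now a ring of $N\ge2$ agents, that is, the system \eqref{eq:sys} for $1\le k\le N$ with indices taken modulo $N$. Let $A_N$ be its generator on $\ell^p_N(\CC^m)$ and let $T_N(t)=e^{tA_N}$. Repeating the agents periodically gives an infinite chain, which we call the \emph{periodic extension} of the ring. This chain changes with $N$, so the uniformity of the constants in Section~\ref{sec:infinite} is essential here.

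\begin{thm}\label{thm:ring}
Let $1\le p\le\infty$ and $\alpha\ge2$. Suppose that the periodic extension satisfies \textup{(A1)}, \textup{(A2)} and \eqref{eq:alpha}. If $p\ne2$ and $\alpha>2$, suppose also that $K_1<\infty$. Then $\|T_N(t)\|\le C$ and $\|A_NT_N(t)\|\le Ct^{-1/\alpha}$ for $t>0$. If moreover $\phi_1(0)\cdots\phi_N(0)=1$, then
\begin{equation}\label{eq:ring}
\|A_NT_N(t)\|\le Ct^{-1/\alpha}e^{-ct/N^\alpha},\qquad\|T_N(t)-P_N\|\le Ce^{-ct/N^\alpha}
\end{equation}
for $t>0$, where $P_N$ is the projection onto $\Ker A_N$ along $\Ran A_N$. The constants depend only on $m,p,\alpha$ and the constants in the hypotheses, and not on $N$.
\end{thm}

\begin{proof}
On $N$-periodic sequences the semigroup of the periodic extension acts as $T_N(t)$. It follows that $\|T_N(t)\|\le\|T(t)\|$ and $\|A_NT_N(t)\|\le\|AT(t)\|$. This is immediate for $p=\infty$. For $p<\infty$ we truncate a periodic sequence to $n$ periods and let $n\to\infty$, the boundary errors being bounded independently of $n$ by \eqref{eq:cone}. The first statement therefore follows from Proposition~\ref{prp:transfer} and Theorems~\ref{thm:rate}--\ref{thm:mon}. By the mean ergodic theorem $P_N$ exists and $\|P_N\|\le C$.

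Suppose that $\Phi_{(0,N]}(0)=1$. For any $\mathbf e\in\CC^{m_0}$, formula \eqref{eq:test} with $s=0$ and $I=(0,N]$ defines an element $x\in\Ker A_N$ with $H_Nx_N=\mathbf e$. So every $y\in\Ran A_N$ can be written as $A_Nz$ with $H_Nz_N=0$. On such vectors $z$ the operator $A_N$ agrees with the generator of the open chain, whose inverse has norm at most $CN$ by \eqref{eq:resblocks} and (A3). Hence
$$\|T_N(t)y\|=\|A_NT_N(t)z\|\le CNt^{-1/\alpha}\|y\|.$$
This is at most $\|y\|/2$ when $t$ is a suitable constant multiple of $N^\alpha$. By the semigroup property, the restriction of $T_N(t)$ to $\Ran A_N$ has norm at most $Ce^{-ct/N^\alpha}$. Now \eqref{eq:ring} follows from the identities $A_NT_N(t)=T_N(t/2)A_NT_N(t/2)$ and $T_N(t)-P_N=T_N(t)(1-P_N)$.
\end{proof}

In particular, \eqref{eq:ring} holds with $\alpha=2$ for every ring of completely monotonic agents with $\phi_k(0)=1$. The constants then depend only on $m,M,\delta,p$, and not on the number, choice or order of the agents.

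\section{Heterogeneous platoons}\label{sec:platoon}

We end with the platoon model of \cite[Section~4]{PS20}, allowing each vehicle its own controller. The state $x_k\in\CC^3$ consists of the spacing error, the velocity error and the acceleration of vehicle $k$, and
$$F_k=\begin{pmatrix}0&1&0\\0&0&1\\-\alpha_0&-\alpha_1&-\alpha_2\end{pmatrix},\qquad G_k=\begin{pmatrix}-1\\0\\0\end{pmatrix},\qquad H_k=\begin{pmatrix}0&1&0\end{pmatrix}.$$
The \emph{type} $(\alpha_0,\alpha_1,\alpha_2)$ depends on $k$. We assume that it ranges over a compact set of positive triples satisfying the Hurwitz condition $\alpha_1\alpha_2>\alpha_0$. Then (A1) and (A2) hold with $\phi_k(\lambda)=\alpha_0/(\lambda^3+\alpha_2\lambda^2+\alpha_1\lambda+\alpha_0)$, and
$$|\phi_k(is)|^{-2}=1+\alpha_0^{-2}\big((\alpha_1^2-2\alpha_0\alpha_2)s^2+(\alpha_2^2-2\alpha_1)s^4+s^6\big).$$

\begin{thm}\label{thm:platoon}
Suppose that there exist $n\ge1$ and $\gamma>0$ such that $|\Phi_I(is)|^{-2}\ge1+\gamma s^2$ for all $s\in\RR$ and all intervals $I$ of length $n$. Then for $1\le p\le\infty$ the platoon semigroup is bounded on $X_p$ and $\|AT(t)\|\asymp t^{-1/2}$, $t\ge1$. All rings whose periodic extensions satisfy the same hypothesis obey \eqref{eq:ring} with $\alpha=2$, uniformly in $N$.
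\end{thm}

\begin{proof}
Splitting an interval into pieces of length $n$ and a remainder gives \eqref{eq:alpha} with $\alpha=2$. Since $\phi_k(0)=1$ for all $k$, we have $0\in\sigma(A)$ by \eqref{eq:reslower}. Now apply Theorems~\ref{thm:mon} and~\ref{thm:ring}.
\end{proof}

\begin{ex}
Vehicles of type $(1,3,3)$ satisfy $|\phi_k(is)|^{-2}=(1+s^2)^3$, while those of type $(1,2,3)$ satisfy
$$|\phi_k(is)|^{-2}=1-2s^2+5s^4+s^6\ge(1+s^2)^{-2}.$$
The second type amplifies low frequencies, and a platoon consisting only of such vehicles is exponentially unstable. Nevertheless Theorem~\ref{thm:platoon} applies, with $n=2$ and $\gamma=1$, to every arrangement of the two types in which no two vehicles of the second type are adjacent.
\end{ex}

\begin{ex}
Vehicles of type $(1,2,2)$ satisfy $|\phi_k(is)|^{-2}=1+s^6$ and $(\log\phi_k)''(\lambda)=2\lambda+O(\lambda^2)$ as $\lambda\to0$. Consider any arrangement of the types $(1,3,3)$ and $(1,2,2)$. If the runs of consecutive vehicles of type $(1,2,2)$ have bounded length, then Theorem~\ref{thm:platoon} gives the exact rate $t^{-1/2}$ for all $p$. Otherwise $\Gamma(t)\asymp t^{-1/6}$ for $t\ge1$, and for a long run of length $n$ the integral in \eqref{eq:int} is at least
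$$c\int_0^{n^{-1/6}}(ns)^{1/2}\,\dd s\asymp n^{1/4}.$$
In this case Theorems~\ref{thm:bdd} and~\ref{thm:rate} show that the semigroup is bounded on $X_2$, with $\|AT(t)\|\asymp t^{-1/6}$, and unbounded on $X_p$ for every $p\ne2$.
\end{ex}

\end{document}
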